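# Integrable oscillators beyond transcendental invariant curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider oscillators $x_{tt}+h(x)x_t^2+f(x)x_t+g(x)=0$ with algebraic coefficients. Giné and Sinelshchikov proposed to integrate them by means of transcendental invariant curves. We prove that this method, combined with an arbitrary algebraic change of variables, succeeds exactly for Liouvillian integrable systems and for systems reducible to a Riccati equation. Our main result describes all other oscillators with a first integral built from solutions of second order linear equations. Such an oscillator either comes from an algebraic solution of the sixth Painlevé equation or of a Garnier system with at most six singular points, or has a coordinate of an arithmetic polydisk quotient as a first integral. We show that the second alternative is necessary by constructing a Hilbert modular foliation of degree two for $\mathbb Q(\sqrt{13})$. The corresponding oscillator is integrable, but it is not Puiseux integrable near any point in any algebraic coordinates.

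## 1 Introduction

Many models in mechanics, chemistry and biology reduce to an oscillator
$$x_{tt}+h(x)x_t^2+f(x)x_t+g(x)=0,\qquad g\neq0. \tag{1.1}$$
This family contains the Liénard equations and is preserved by the nonlocal transformations
$$w=F(x),\qquad d\tau=G(x)\,dt. \tag{1.2}$$
A basic question is which of its members have a first integral expressible through known functions. We study it for algebraic $h$, $f$ and $g$.

For Liouvillian first integrals, Singer's theorem [2] reduces the question to the search for a Darboux integrating factor. Weierstrass and Puiseux integrability [3, 4] allow this factor to depend transcendentally on one variable. Recently Giné and Sinelshchikov [1] gave an algorithm that, after a change of variables, builds first integrals from invariant curves that are polynomial in one privileged variable. They integrated three oscillators in Airy, Bessel and Kummer functions and found the equivalence classes of the first two under (1.2). Their work leaves open which systems the algorithm can integrate and which integrable oscillators it misses.

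The natural setting for the second question is the class of Riccati first integrals [5, 6], which contains all the examples of [1]. By theorems of Corlette and Simpson [7] and of Loray, Pereira and Touzet [8], a system with such an integral is Liouvillian integrable, or is a pull-back of a Riccati equation, or has monodromy coming from a Shimura orbifold. The last alternative is very wide, since it allows any surface mapped to such an orbifold and any rational section of the associated $\mathbb P^1$-bundle. Algebraic solutions of the sixth Painlevé equation are known to give examples [9, 10], but we are not aware of a converse statement.

Here we first determine the scope of the algorithm of [1] (Proposition 3.1). The argument extends Painlevé's treatment of first integrals that are rational in the dependent variable [11]. Our main result, Proposition 4.1, concerns the oscillators with a Riccati first integral that lie outside this scope. Unless such an oscillator is modular, its monodromy has a finite mapping class group orbit, and these orbits have been classified [13–16]. The new step is an inequality that forces every non-unitary Galois conjugate of the monodromy to be of the type studied by Deroin and Tholozan [12], whose positivity argument we then use.

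Finally, we construct a modular oscillator that does not belong to the finite orbit alternative (Proposition 5.2). Explicit Hilbert modular foliations were found for $\mathbb Q(\sqrt5)$ by Mendes and Pereira [17] and for $\mathbb Q(\sqrt3)$ by Cousin [10]. Our example, for $\mathbb Q(\sqrt{13})$, appears to be new. As in [10], it is recognized through its Kodaira dimension.

Section 2 contains definitions and the results we quote. Section 3 treats the algorithm, Section 4 proves the main result, and Section 5 gives the examples. The last section summarizes what is proved and what remains open.

## 2 Basic definitions and preliminary results

Let $k$ be a finite extension of $\mathbb C(x)$, which we enlarge when convenient, and let $\bar k$ be its algebraic closure. Consider
$$\frac{dy}{dx}=A(x,y),\qquad A\in k(y),\qquad D=\partial_x+A\partial_y. \tag{2.1}$$
For (1.1) we have $y=x_t$ and $A=-hy-f-g/y$. Equation (2.1) defines a foliation on $X=B\times\mathbb P^1$, where $B$ is the smooth projective curve with function field $k$.

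A first integral is a nonconstant, possibly multivalued, solution of $DI=0$. An integrating factor is a nonzero solution of $DM+A_yM=0$. Its logarithmic derivative $W=M_y/M$ satisfies
$$W_x+(AW+A_y)_y=0. \tag{2.2}$$
By [2], equation (2.1) is Liouvillian integrable if and only if (2.2) has a solution in $\bar k(y)$.

We call $I$ a *Riccati first integral* if its Schwarzian derivative $R=\{I;y\}$ is algebraic. In that case
$$DR+2A_yR+A_{yyy}=0. \tag{2.3}$$
Conversely, (2.3) is the compatibility condition of the linear system
$$\psi_{yy}+\tfrac12R\psi=0,\qquad D\psi=\tfrac12A_y\psi, \tag{2.4}$$
and the ratio of two independent solutions is a first integral with Schwarzian $R$. Averaging over conjugates, we may take $R\in k(y)$. A Riccati first integral exists whenever some first integral is obtained by successive algebraic operations, quadratures, exponentials and solutions of Riccati equations [5, 6].

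Equation (2.1) is *linearisable* if there are independent algebraic functions $s,z$ of $(x,y)$ in which it becomes $dz/ds=az^2+bz+c$, with $a,b,c$ algebraic in $s$. Let $\mathbb D$ be the unit disc. The equation is *modular* if there is a rational map from $X$ to an arithmetic quotient of $\mathbb D^n$ under which one coordinate of $\mathbb D^n$ becomes a first integral.

For an oscillator, $N$ denotes the number of algebraic solutions $y=Y(x)$ of (2.1). Conjugate branches are counted separately, and the solution $y=\infty$ is included. This number is finite if there is no rational first integral [22].

We use three known theorems.

**Theorem A** ([7], [8, Theorem E]). *For system (2.4) at least one of the following holds.*

- *(A1) After a generically finite covering, it is projectively birationally equivalent to a diagonal or unipotent system.*
- *(A2) It is projectively birationally equivalent to the pull-back of a system on a curve.*
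- *(A3) It has regular singularities. Its projective monodromy $\rho:\pi_1(U)\to\mathrm{PGL}_2(\mathbb C)$ on a Zariski open set $U\subset X$ is Zariski dense and is induced by a morphism from $U$ to a polydisk Shimura orbifold.*

In case (A1) some solution $\psi$ gives an algebraic solution $W=-2\psi_y/\psi$ of (2.2), so (2.1) is Liouvillian integrable. In case (A2) the integral $I$ is a Möbius function of a rational function $z$, and the coefficients form a fundamental matrix on a curve with coordinate $s$. Then (2.1) is linearisable if $s,z$ are independent, and it has a rational first integral otherwise. By [21], case (A2) holds whenever the singularities are regular and $\rho$ factors through a map to a curve.

In case (A3) the definition of these orbifolds [8, §1.1] gives the following data.

- The numbers $T(\gamma)=\operatorname{tr}^2\rho(\gamma)/\det\rho(\gamma)$ are integers of a fixed totally real number field.
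- Each real embedding $\sigma$ of this field gives a Galois conjugate $\rho_\sigma$ of $\rho$, with invariants $\sigma(T(\gamma))$ and with values in $\mathrm{PU}(2)$ or in $\operatorname{Aut}\mathbb D$.
- In the second case, which occurs at least once, we call $\sigma$ *indefinite*. The corresponding coordinate of the polydisk is a multivalued holomorphic function $\varphi_\sigma:U\to\mathbb D$ with monodromy $\rho_\sigma$.

**Theorem B** ([15], [16, Theorem C]). *Suppose that a Zariski dense $\mathrm{SL}_2(\mathbb C)$-representation of the fundamental group of a sphere with $N$ punctures has non-scalar local monodromies and a finite mapping class group orbit. Then $N\le6$.*

These orbits are listed in [13, 14, 16]. They are the monodromies of algebraic solutions of Garnier systems [20, Theorem C], and for $N=4$ of the sixth Painlevé equation.

**Theorem C** (Miyaoka, McQuillan, Mendes, Brunella; see [18, 19]). *Let a foliation on a smooth projective surface have reduced singularities and no rational first integral. Then its canonical class is pseudo-effective. Suppose that the positive part $P$ of the Zariski decomposition of this class satisfies $P^2=0$ and $P\not\equiv0$. Then the foliation is either transverse to the general fibre of a rational or elliptic fibration, or birationally equivalent to a Hilbert modular foliation.*

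Here a Hilbert modular foliation is the one defined by a coordinate of $\mathbb D^2$ on $\mathbb D^2/\Gamma$, where $\Gamma$ is an irreducible lattice.

We also need the standard local form of functions with values in the disc.

**Proposition 2.1.** *Let $\varphi:U\to\mathbb D$ be nonconstant, multivalued and holomorphic, with monodromy in $\operatorname{Aut}\mathbb D$. Let $r=0$ be a local equation of a curve $C\subset X$. Near a general point of $C$, after a Möbius transformation of $\mathbb D$ onto itself or onto the upper half-plane, one of the following holds:*

- *(a) $\varphi=r^\beta\chi$, where $\beta>0$ and $\chi$ is holomorphic and nonvanishing;*
- *(b) $\varphi=(2\pi i)^{-1}\log r+\chi$, where $\chi$ is holomorphic;*
- *(c) $\varphi$ is holomorphic and is not constant on $C$.*

*Proof.* The Poincaré length of the circle $|r|=\delta$ in a punctured disc tends to zero with $\delta$. By the Schwarz–Pick lemma, the local monodromy is not hyperbolic. If it is a rotation by $2\pi\theta$ with $0\le\theta<1$, then $r^{-\theta}\varphi$ is single-valued and bounded by $|r|^{-\theta}$. It is therefore holomorphic, which gives (a) or (c). If the monodromy is $\varphi\mapsto\varphi\pm1$ in the half-plane, then $e^{2\pi i\varphi}$ is single-valued and bounded. This forces the plus sign and gives (b). ∎

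## 3 Integrability by transcendental invariant curves

Let $L\supset k$ be a differential field. We say that (2.1) is *integrable by invariant curves over $L$* if it has a first integral or an integrating factor
$$m(x)\,e^{E}\prod_jH_j^{q_j},\qquad m'/m\in L,\quad E\in L(y),\quad H_j\in L[y],\quad q_j\in\mathbb C. \tag{3.1}$$
When $L$ is a field of meromorphic functions, this covers the output of the algorithm of [1] with privileged variable $y$. When $L$ is the field of formal Puiseux series at $x_0$, it is Puiseux integrability near $x_0$.

**Proposition 3.1.** *For equation (2.1) the following are equivalent.*

1. *It is integrable by invariant curves over some $L$.*
2. *It is Puiseux integrable near every $x_0\in\mathbb C\cup\{\infty\}$.*
3. *It is Liouvillian integrable, or there is $z\in\bar k(y)\setminus\bar k$ such that $Dz=az^2+bz+c$ with $a,b,c\in\bar k$.*

*Consequently, a system is integrable by invariant curves after some algebraic change of variables if and only if it is Liouvillian integrable or linearisable.*

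*Proof.* Clearly 2 implies 1. Assume 1. If $I$ is a first integral, then $I_y$ is an integrating factor. Hence (2.2) has a solution $W\in L(y)$.

Embed $L$ in a sufficiently saturated and homogeneous differentially closed field $\mathcal U$. The group $\mathcal G$ of its differential automorphisms over $\bar k$ has fixed field $\bar k$ [24]. It acts on $\mathcal U(y)$ and commutes with $D$ and $\partial_y$. Put $\mathcal C=\{J\in\mathcal U(y):DJ=0\}$.

Suppose first that $\mathcal C\subset\mathcal U$. If $\mathcal G$ fixes $W$, then $W\in\bar k(y)$. Otherwise the difference $\eta\ne0$ of two conjugates of $W$ satisfies $D\eta+A_y\eta=0$. The ratio of any two conjugates of $\eta$ lies in $\mathcal C$, so it does not depend on $y$. Thus $\eta_y/\eta$ is a solution of (2.2) fixed by $\mathcal G$. In both cases the equation is Liouvillian integrable.

Suppose now that $\mathcal C\not\subset\mathcal U$. The fields $\mathcal C$ and $\mathcal U$ are linearly disjoint over the algebraically closed field $\mathcal C_0$ of constants of $\mathcal U$. Their compositum is rational over $\mathcal U$ by Lüroth's theorem. Hence $\mathcal C$ has genus zero over $\mathcal C_0$, and $\mathcal C=\mathcal C_0(J)$ for some $J$.

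The numerator and denominator of $J$ span a plane in $\mathcal U[y]$ that depends only on $\mathcal C$. This plane is $\mathcal G$-stable, so its reduced echelon basis lies in $\bar k[y]$. The ratio $z$ of the two basis elements is a Möbius function of $J$ over $\mathcal U$. Therefore $Dz$ is a quadratic polynomial in $z$, and its coefficients are fixed by $\mathcal G$. This proves 3.

Finally, assume 3 and let $L$ be the field of formal Puiseux series at $x_0$. In the Liouvillian case take a solution $W\in\bar k(y)\subset L(y)$ of (2.2). That equation shows that the residues of $W$ in $y$ are constants, so partial fractions give an integrating factor (3.1). In the other case we may assume $a\ne0$, since a linear equation is Liouvillian integrable. The Riccati equation has a solution $Z\in L$ by the formal theory of linear equations [23, Chapter 3]. Then
$$M=\frac{z_y}{(z-Z)^2}\exp\int(2aZ+b)\,dx \tag{3.2}$$
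is an integrating factor. The exponential of a primitive of a Puiseux series is a power of the local variable times the exponential of a Puiseux series. Thus 2 holds.

Formula (3.2) also applies with an analytic solution $Z$. The last assertion follows because Liouvillian integrability and linearisability are preserved by algebraic changes of variables. ∎

**Remark 3.1.** The system $y_t=y$, $z_t=yz^2+(b-1-y)z-a$ is presented in [1, Proposition 5.1] as not globally Puiseux integrable. It has the formal solution $Z=-a/y+\dots$ at infinity and the integrating factor $y^{b-2}(z-Z)^{-2}\exp(-y+2\int Z\,dy)$. That statement can therefore refer only to convergent series. The examples of Section 5 fail to be Puiseux integrable even formally.

## 4 Integrability properties of (1.1)

We now describe the integrable oscillators that the algorithm misses.

**Proposition 4.1.** *Suppose that oscillator (1.1) has algebraic coefficients and a Riccati first integral, and that it is neither Liouvillian integrable nor linearisable. Then $4\le N<\infty$, and at least one of the following holds.*

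- *(I) The oscillator is modular.*
- *(II) We have $N\le6$. For general $x$, the equation $\psi_{yy}+\frac12R\psi=0$ is Fuchsian. Its singular points are the $N$ algebraic solutions, where the local monodromy is non-scalar, and the apparent singularity $y=0$. Its projective monodromy is Zariski dense and has a finite mapping class group orbit, so it is that of an algebraic solution of a Garnier system.*

*If $N=4$, the oscillator is equivalent via (1.2) to*
$$w_{\tau\tau}+\frac{q-w}{w(w-1)}(w_\tau+q)(w_\tau+q-1)+q'w_\tau=0, \tag{4.1}$$
*where $q(w)$ is an algebraic solution of the sixth Painlevé equation. Conversely, every such solution $q\not\equiv0,1,w$ gives an oscillator (4.1) with a Riccati first integral.*

*Proof.* **Step 1. Restriction to a fibre.** By hypothesis (A1) and (A2) fail and there is no rational first integral. Hence (A3) holds and $N$ is finite. We may assume that the algebraic solutions $Y_1,\dots,Y_{N-1}$ lie in $k$, and we put $Y_N=\infty$. Shrink $U$ so that it is a locally trivial bundle over an open set $B^\circ\subset B$. Let $\ell$ be a general fibre of $X\to B$. We call its points $Y_j(x)$ *marked*.

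Near a general point of a non-invariant curve, $I$ is constant along the leaves that cross the curve. The local monodromy there is therefore trivial. Comparing poles in (2.3) shows that $R$ is regular at all unmarked points of $\ell$ except $y=0$, where $R=-\frac32y^{-2}+O(y^{-1})$. So the first equation in (2.4) is Fuchsian, and $y=0$ is its only unmarked singularity.

The group $\rho(\pi_1(\ell\cap U))$ is normal in a Zariski dense subgroup of the simple group $\mathrm{PGL}_2(\mathbb C)$. It is thus trivial or Zariski dense. If it were trivial, $\rho$ would factor through $B^\circ$, giving (A2). Hence it is Zariski dense, and $N\ge3$.

Suppose that $N=3$, or more generally that all cross-ratios of the marked points are constant. Then $\rho$ is defined on the product of $B^\circ$ and a punctured sphere. The image of the first factor centralizes a Zariski dense group, so it is trivial, and we get (A2) again. Thus $N\ge4$ and some cross-ratio is nonconstant.

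In Steps 2–5 we assume that (I) fails. Fix an indefinite $\sigma$ and write $\varphi=\varphi_\sigma$. This function is nonconstant on $\ell$, because its monodromy there is Zariski dense. Since (I) fails, $D\varphi\not\equiv0$.

**Step 2. Case (c) of Proposition 2.1 does not occur on an invariant curve $C=\{y=Y_j\}$.** Suppose that it does. Then the local monodromy around $C$ is trivial for $\rho_\sigma$, and hence for $\rho$. Since the singularities are regular, $I$ extends meromorphically across $C$, and it is constant on this leaf.

Let $C^\circ$ be $C$ with a sufficiently large finite set removed. The monodromy of $I$ along $C^\circ$ fixes the value of $I$ on $C$. Reducibility is preserved by Galois conjugation, so the monodromy of $\varphi|_{C^\circ}$ fixes a point of the closed disc.

Such a group preserves a primitive of the hyperbolic area form of norm at most one. For an interior fixed point this primitive is $(\cosh d-1)\,d\vartheta$, in geodesic polar coordinates $(d,\vartheta)$. For the fixed point $\infty$ of the half-plane it is $d(\operatorname{Re}\varphi)/\operatorname{Im}\varphi$.

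By Stokes' theorem and the Schwarz–Pick lemma, the area of $\varphi$ outside small circles around the punctures of $C^\circ$ is at most the total Poincaré length of these circles. This length tends to zero as the circles shrink. So $\varphi$ is constant on $C$, a contradiction.

**Step 3. A lower bound for the number of critical points.** For $p\in\ell$ define $\beta_p$ by the local form $r^{\beta_p}\chi$ of $\varphi|_\ell$, and put $\beta_p=0$ in the logarithmic case. At unmarked points $\beta_p$ is a positive integer, equal to $1$ with finitely many exceptions. Put
$$b=\sum_{p\text{ unmarked}}(\beta_p-1),\qquad V=\frac{D\varphi}{\varphi_y}\,\partial_y.$$
The vector field $V$ is unchanged by Möbius transformations of $\varphi$. It is therefore single-valued on $\ell$, and it is not identically zero.

Near a marked point use the coordinates $(x,r)$, where $r=y-Y_j$ or $r=1/y$. Then
$$V=\Big(Dr+\frac{\varphi_x}{\varphi_r}\Big)\partial_r.$$
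The first term vanishes at $r=0$ because the curve is invariant. The second vanishes because $\varphi$ has the form (a) or (b). Thus $V$ has at least $N$ zeros.

At unmarked points $V=(A+\varphi_x/\varphi_y)\partial_y$. Here $A$ has a single simple pole, and $\varphi_x/\varphi_y$ has a pole of order at most $\beta_p-1$. Thus $V$ has at most $b+1$ poles. A meromorphic vector field on the sphere has two more zeros than poles, so
$$b\ge N-3. \tag{4.2}$$

**Step 4. The relation between the local monodromies.** The universal covering group $\widetilde G$ of $\operatorname{Aut}\mathbb D$ acts on $\mathbb R$, the covering of the boundary circle. Its centre is generated by $\varepsilon:\xi\mapsto\xi+1$.

Choose a standard system of loops $\gamma_1,\dots,\gamma_N$ around the marked points, whose exponents we denote by $\beta_j$. If $\beta_j>0$, let $g_j\in\widetilde G$ be the lift of $\rho_\sigma(\gamma_j)$ that is conjugate to the translation by $\beta_j-\lfloor\beta_j\rfloor$. If $\beta_j=0$, let $g_j$ be the lift with fixed points. The sign in (b) shows that in all cases
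$$g_j(\xi)\ge\xi\quad\text{for every }\xi\in\mathbb R. \tag{4.3}$$

Take a coordinate $\zeta$ on $\ell$ whose pole is an unmarked point with $\beta_p=1$, and identify $\operatorname{Aut}\mathbb D$ with the unit tangent bundle of $\mathbb D$. Outside finitely many points, the direction of $\varphi_*\partial_\zeta$ is a multivalued map to $\operatorname{Aut}\mathbb D$ with monodromy $\rho_\sigma$. Lifting this map to $\widetilde G$ lifts the monodromy.

By the local forms, the lifted monodromy is $\varepsilon^{\lfloor\beta_j\rfloor-1}g_j$ at a marked point, $\varepsilon^{\beta_p-1}$ at an unmarked critical point, and $\varepsilon^2$ at $\zeta=\infty$. The product of all these loops is trivial. Hence
$$g_1\cdots g_N=\varepsilon^{\Lambda},\qquad \Lambda=N-2-b-\sum_j\lfloor\beta_j\rfloor. \tag{4.4}$$
Not all $g_j$ are trivial, so (4.3) gives $\Lambda\ge1$. On the other hand, (4.2) gives $\Lambda\le1-\sum_j\lfloor\beta_j\rfloor$. Therefore $\Lambda=1$ and all $\beta_j<1$. In particular, the projective monodromy is nontrivial at every marked point.

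**Step 5. Finiteness of the orbit.** Every simple closed curve $\gamma$ on the sphere without the marked points is homotopic to $\gamma_1\cdots\gamma_i$ for a suitable standard system. Following [12], consider $g=g_1\cdots g_i$. By (4.3) and (4.4) with $\Lambda=1$,
$$0\le g(\xi)-\xi\le1\quad\text{for every }\xi.$$
For a lift of a hyperbolic element, $g(\xi)-\xi$ takes values on both sides of some integer. So $\rho_\sigma(\gamma)$ is not hyperbolic, that is, $\sigma(T(\gamma))\in[0,4]$.

This holds for every indefinite $\sigma$, and it is automatic for the others. A number field has only finitely many integers with all conjugates in $[0,4]$. Hence $T$ takes finitely many values on simple closed curves.

Lift the monodromy of the punctured sphere to $\mathrm{SL}_2(\mathbb C)$, which is possible because the fundamental group is free. The lift is irreducible, so its conjugacy class is determined by the traces of $\gamma_i$, $\gamma_i\gamma_j$ and $\gamma_i\gamma_j\gamma_l$ with $i<j<l$. These loops are represented by simple curves, and mapping classes preserve simple curves. The orbit is therefore finite. Theorem B gives $N\le6$, which proves (II).

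**Step 6. The case $N=4$.** Put
$$\lambda=\frac{y-Y_1}{Y_2-Y_1},\qquad w=\frac{Y_3-Y_1}{Y_2-Y_1},\qquad q=\frac{-Y_1}{Y_2-Y_1}.$$
By Step 1 the function $w$ is nonconstant. The derivative $d\lambda/dw$ is a quadratic polynomial in $\lambda$ divided by $\lambda-q$. Since $\lambda=0,1,w$ are solutions,
$$\frac{d\lambda}{dw}=\frac{(w-q)\,\lambda(\lambda-1)}{w(w-1)(\lambda-q)}. \tag{4.5}$$
In these variables (2.4) is a deformation of a Fuchsian equation with singular points $0,1,w,\infty$ and one apparent singularity $q$. By R. Fuchs's theorem [9], its compatibility is equivalent to the sixth Painlevé equation for $q(w)$, and $R$ is then rational in $\lambda,w,q,q'$. Setting $d\tau=w_x(Y_2-Y_1)\,dt$ gives $w_\tau=\lambda-q$ and turns (4.5) into (4.1). This proves both the normal form and its converse. ∎

**Remark 4.1.** By Propositions 3.1 and 4.1, the method of [1] is complete for oscillators with $N\le3$ and for non-modular oscillators with $N\ge7$. If such an oscillator has a Riccati first integral, then it is integrable by invariant curves in suitable algebraic coordinates.

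## 5 Examples of non-Puiseux integrable oscillators

The next statement is essentially known [10, 17]. We include a proof that covers algebraic changes of variables.

**Proposition 5.1.** *An equation birationally equivalent to a Hilbert modular foliation has a Riccati first integral and is neither Liouvillian integrable nor linearisable.*

*Proof.* Let $I$ be the coordinate of $\mathbb D^2$ that defines the foliation. Its Schwarzian $R$ is single-valued. By Proposition 2.1 it is meromorphic along every curve, so it is rational. The monodromy group of $I$ is dense in $\operatorname{Aut}\mathbb D$, because the lattice is irreducible. In particular, there is no rational first integral, and hence no algebraic one.

We claim that $R$ is the only algebraic solution of (2.3). Another solution $\widetilde R$ would give an algebraic integrating factor $M=(\widetilde R-R)^{1/2}$. Put $J=\int M(dy-A\,dx)$. Then $\{I;J\}=(R-\{J;y\})/M^2$ is algebraic and is annihilated by $D$, so it is constant. Thus $I$ is a Möbius function of $J$ or of $e^{cJ}$. Its monodromy is then virtually abelian, a contradiction.

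A Liouvillian integrable equation would therefore have $R=W_y-W^2/2$ with $W$ algebraic. The monodromy of $I$ would be virtually solvable, which is impossible.

A linearisable equation has a Riccati first integral that is a Möbius function of $z$ for fixed $s$. By uniqueness of $R$, it is a Möbius transform of $I$. Then $I$ is a nonconstant bounded algebraic function on a general curve $s=\mathrm{const}$, which is also impossible. ∎

We now show that alternative (I) cannot be removed from Proposition 4.1.

**Proposition 5.2.** *Let $\kappa=(13+3\sqrt{13})/26$ and $p(x)=3-9x^3$. The oscillator*
$$x\,x_{tt}=(1+\kappa)x_t^2+\big[(1+2\kappa)p+36x^3\big]x_t+\kappa p^2+(9p-7\sqrt{13})x^3 \tag{5.1}$$
*is birationally equivalent to a Hilbert modular foliation for $\mathbb Q(\sqrt{13})$, and it has $N\ge8$. It has a Riccati first integral. In no algebraic coordinates is it integrable by invariant curves or Puiseux integrable near any point.*

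*Proof.* Put $\alpha_\pm=(3\pm\sqrt{13})/2$ and consider the system
$$\dot u=\alpha_+u+9v^2-7u^2v,\qquad \dot v=\alpha_-v+3u^2-7uv^2. \tag{5.2}$$
For $x=v/u$ and $r=1/u$ it gives
$$\frac{dr}{dx}=\frac{\alpha_+r^2+9x^2r-7x}{\sqrt{13}\,xr-p}.$$
The substitution $y=\sqrt{13}\,xr-p$ turns this into equation (2.1) for (5.1). It is therefore enough to study the foliation $\mathcal F$ defined by (5.2).

**Singular points.** The cubic part of (5.2) is radial. Hence $\mathcal F$ has degree two on $\mathbb P^2$, and it has seven singular points counted with multiplicity. At the origin $O$ the eigenvalue ratio is
$$\mu=\frac{\alpha_+}{\alpha_-}=-\frac{11+3\sqrt{13}}2,\qquad \mu+\mu^{-1}=-11.$$
This ratio is irrational, so there is no rational first integral.

At any other finite singular point put $m=-7uv$. Then $u(\alpha_++m)=-9v^2$ and $v(\alpha_-+m)=-3u^2$. Multiplying these relations gives $7m^2+48m-7=0$, so $m=1/7$ or $m=-7$. Each value gives three points.

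The same relations show that the Jacobian matrix has trace $3+4m$ and determinant $3(m^2+1)$. Its eigenvalues are $(10/7,15/7)$ for $m=1/7$ and $(-10,-15)$ for $m=-7$. Thus the remaining six singular points are nodes with ratio $2:3$. By Poincaré's theorem, each is analytically conjugate to its linear part.

**The canonical class.** Blow up each node with weights $(2,3)$ in linearizing coordinates. We obtain a surface $S$ with cyclic quotient singularities and six exceptional curves $\Delta_i$, where $\Delta_i^2=-1/6$. In the orbifold charts the vector field vanishes to first order along $\Delta_i$, and the foliation is regular and transverse to $\Delta_i$. So $O$ is its only singular point on $S$. If $H$ is the class of a line and $\Delta=\sum_i\Delta_i$, then
$$K_{\mathcal F}=H-\Delta,\qquad K_S=-3H+4\Delta,\qquad K_{\mathcal F}^2=0,\qquad K_{\mathcal F}\cdot K_S=1. \tag{5.3}$$

The foliation on the minimal resolution of $S$ is reduced, so $K_{\mathcal F}$ is pseudo-effective by Theorem C. We show that it is nef, using the index formulas for surfaces with cyclic quotient singularities [18]. Suppose that an irreducible curve $C$ has $K_{\mathcal F}\cdot C<0$. Then $C^2<0$. A non-invariant curve satisfies $K_{\mathcal F}\cdot C+C^2\ge0$, so $C$ is invariant.

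By the Camacho–Sad formula, an invariant curve has self-intersection $0$, $\mu^{\pm1}$ or $\mu+\mu^{-1}+2=-9$, according as it has zero, one or two branches at $O$. The middle value is irrational and cannot occur. Hence $C$ has a node at $O$, and
$$K_{\mathcal F}\cdot C=(K_S+C)\cdot C=2-\chi_{\mathrm{orb}}(\widetilde C)\ge0, \tag{5.4}$$
where $\widetilde C$ is its normalization. This contradiction shows that $K_{\mathcal F}$ is nef.

**Modularity.** On the minimal resolution, the positive part $P$ is the pull-back of $K_{\mathcal F}$. By (5.3), $P^2=0$ and $P\not\equiv0$. Suppose that the foliation is transverse to a general fibre $\Phi$ of a rational or elliptic fibration. Then $P\cdot\Phi=0$, and the Hodge index theorem makes $\Phi$ a positive multiple of $P$. By (5.3), the canonical class of the surface has positive degree on $\Phi$. This is impossible for a fibre of genus at most one. Theorem C now shows that $\mathcal F$ is birationally equivalent to a Hilbert modular foliation on some $\mathbb D^2/\Gamma$.

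**The field and the invariant curve.** We use the standard description of the resolved compactification of $\mathbb D^2/\Gamma$ [10, 17]. The singular points with irrational eigenvalue ratio are the corners of the cusp cycles, and $P$ has degree zero on these cycles. If there is a cusp, then $\Gamma$ is commensurable with the Hilbert modular group of a real quadratic field, and the ratios at the corners lie in that field.

Blowing up a saddle with irrational ratio $\mu$ produces saddles with ratios $\mu-1$ and $\mu^{-1}-1$. Compare the two models on a common resolution. We find that $\Gamma$ has a cusp, that its field is $\mathbb Q(\mu)=\mathbb Q(\sqrt{13})$, and that the separatrices of $O$ lie over a cusp cycle. By the Camacho–Sad formula they belong to a single irreducible algebraic curve $C$, with $C^2=-9$ and $K_{\mathcal F}\cdot C=0$.

Formula (5.4) gives $K_S\cdot C=9$. Since $H=K_S+4K_{\mathcal F}$, the plane curve $C$ has degree nine. It has a node at $O$, so a general line $v=xu$ meets it in seven further points. Together with $y=\infty$, these give $N\ge8$. The remaining assertions follow from Propositions 5.1 and 3.1. ∎

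**Example.** Polynomial Liénard equations can also lie outside the scope of the algorithm. Mendes and Pereira [17] showed that
$$\dot x=v+32x-36x^2,\qquad \dot v=80v-60xv-80x^2$$
defines a Hilbert modular foliation for $\mathbb Q(\sqrt5)$. Eliminating $v$ and rescaling time by a factor of $4$, we obtain
$$x_{tt}+(33x-28)x_t+5x(x-1)(27x-32)=0.$$
By Propositions 5.1 and 3.1, this equation has a Riccati first integral and is not Puiseux integrable in any algebraic coordinates. As observed in [10], this foliation also corresponds to an algebraic solution of the sixth Painlevé equation. The alternatives (I) and (II) can therefore hold together.

## 6 Conclusion

The method of transcendental invariant curves, with algebraic changes of variables, integrates exactly the Liouvillian integrable and the linearisable systems. Any other oscillator (1.1) with algebraic coefficients and a Riccati first integral is modular or has the monodromy of an algebraic Garnier solution with four, five or six singular points. With four points it is equivalent to the explicit oscillator (4.1). Oscillator (5.1) shows that the modular alternative is needed.

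The finiteness of the orbit is proved here, while the bound six relies on the partly computer-assisted classification in [13, 15, 16]. We have not listed the modular oscillators, and we do not know whether those with $N\ge7$ form finitely many equivalence classes under (1.2).
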